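\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Pic}{\operatorname{Pic}}

\title{Vanishing thetanulls of curves with an involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all the vanishing thetanulls of the general curve with an involution, for every topological type, by means of spectral data on Prym varieties. We also prove a mean square inequality for theta characteristics, which bounds the number of vanishing thetanulls of every curve whose involution has enough fixed points, and of covers of the line of small degree.
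\end{abstract}
\maketitle

A theta characteristic on a smooth complex projective curve $C$ of genus $g\geq 2$ is a line bundle $\kappa$ with $\kappa^2\cong K_C$. It is a \emph{vanishing thetanull} if $h^0(\kappa)$ is even and positive, and we write $v(C)$ for the number of these. Of the $2^{g-1}(2^g+1)$ even theta characteristics, none vanishes on a general curve, and all but $\binom{2g+1}{g}$ vanish on a hyperelliptic one \cite{Tata}. That other involutions also force vanishing goes back to Farkas \cite{Far} and Accola \cite{Acc}. Beauville \cite{Bea} classified the theta characteristics which are invariant under an involution, and considered how large $v(C)$ can be for a non-hyperelliptic curve. As soon as the quotient curve is irrational, however, at least three quarters of the theta characteristics are not invariant. To our knowledge these have been understood only in special cases, such as bielliptic curves and curves of low genus. They are the subject of this paper.

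\begin{definition}\label{type}
A curve with an involution $(C,\sigma)$ has type $(\gamma,r)$ if the quotient $B=C/\sigma$ has genus $\gamma$ and $\sigma$ has $2r$ fixed points, so that $g=2\gamma-1+r$. We write $\pi:C\to B$ for the quotient map, $\Delta$ for its branch divisor, and $\pi_*\CO_C=\CO_B\oplus\rho^{-1}$, where $\rho^2\cong\CO_B(\Delta)$.
\end{definition}

In Section \ref{data} we attach to each non-invariant theta characteristic a point of a Prym variety and a choice of sign at each branch point. In Section \ref{general} we use these data to settle the problem for the general curve of each type.

\medskip
\noindent\textbf{Theorem \ref{main}.} \textit{On the general curve with an involution of type $(\gamma,r)$, every non-invariant theta characteristic has $h^0\leq 1$. Hence all vanishing thetanulls are invariant, and their number is}
\begin{equation}\label{count}
v_{\gamma,r}=\begin{cases}
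2^{2\gamma-1}\left(2^{2r-2}+2^{r-1}-\binom{2r}{r}\right)& \text{if } r\geq 1,\\[2pt]
2^{\gamma-2}\left(2^{\gamma-1}-1\right)& \text{if } r=0.
\end{cases}
\end{equation}
\textit{For $r\geq 1$, the curve $B$ and $2r-1$ of the branch points may be arbitrary, and only finitely many positions of the last one have to be excluded.}
\medskip

For special curves, the best published constraint that we know is the theorem of Pareschi and Salvati Manni \cite{PS}, by which at least $3^g$ of the $4^g$ theta characteristics are non-effective. In Section \ref{every} we show that on \emph{every} curve of type $(\gamma,r)$ with $\gamma,r\geq 1$ there are at least
\[
2^{2g-1}\left(1-4^{-\gamma}\right)\left(1-\frac{\gamma-1}{4r}\right)
\]
of them (Theorem \ref{uniform}). For large $g$, it follows that among curves having an involution with at least $cg$ fixed points the hyperelliptic ones have the most vanishing thetanulls if $c>2/9$, and the bielliptic ones come next if $c>2/3$.

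Section \ref{line} applies the same inequality to covers of $\PP^1$ of small degree. We do not settle the extremal problem for arbitrary curves.

\section{SPECTRAL DATA FOR THETA CHARACTERISTICS}\label{data}

We write $J_X=\Pic^0(X)$ for the Jacobian of a curve $X$, and $A[n]$ for the $n$-torsion of an abelian variety $A$. In the notation of Definition \ref{type} one has $K_C\cong\pi^*(K_B\rho)$, and $\det\pi_*M\cong\Nm(M)\otimes\rho^{-1}$ for each line bundle $M$ on $C$. The map $\pi^*:\Pic(B)\to\Pic(C)$ is injective if $r\geq1$, and has kernel $\{\CO_B,\rho\}$ if $r=0$.

An invariant line bundle is described by a line bundle on the quotient and a subdivisor of $\Delta$. This description is used by Schaposnik for $U(m,m)$-Higgs bundles \cite[Sections 1--2]{Sch} and by Beauville in \cite{Bea}. We recall it in the form that we need.

\begin{proposition}\label{invariant}
Let $M$ be a line bundle on $C$ with $\sigma^*M\cong M$, and let $\tilde\sigma$ be one of the two involutions $\pm\tilde\sigma$ of $M$ lifting $\sigma$. Let $E\subset\Delta$ be the set of branch points over which $\tilde\sigma$ acts as $-1$, and $\tilde E$ its reduced preimage in $C$. If $L$ and $L'$ are the invariant and anti-invariant summands of $\pi_*M$, then
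\[
M\cong\pi^*L(\tilde E),\qquad L'\cong L(E)\otimes\rho^{-1}.
\]
This gives a bijection between isomorphism classes of pairs $(M,\tilde\sigma)$ and pairs $(L,E)$.
\end{proposition}

\begin{proof}
Near a fixed point choose a coordinate $w$ with $\sigma(w)=-w$, and a generator $e$ of $M$ with $\tilde\sigma e=\pm e$. The invariant sections are generated by $e$ in the first case and by $we$ in the second. Hence the equivariant map $\pi^*L\to M$ has zero divisor $\tilde E$. Conversely, $\pi^*L(\tilde E)$ with its natural action gives back $(L,E)$. The formula for $L'$ follows from $LL'\cong\det\pi_*M\cong L^2(E)\otimes\rho^{-1}$.
\end{proof}

This yields Beauville's classification of the invariant theta characteristics. For $r\geq1$ each of them comes from exactly two pairs $(L,E)$, and the pairs which occur are those with $L^2\cong K_B\rho(-E)$. Here $|E|\equiv r \pmod 2$, and each such $E$ allows $4^\gamma$ choices of $L$. Thus there are $4^{g-\gamma}$ invariant theta characteristics. Since $L'\cong K_BL^{-1}$,
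\begin{equation}\label{inv1}
h^0(\kappa)=h^0(L)+h^1(L),\qquad h^0(L)-h^1(L)=\frac{r-|E|}{2}.
\end{equation}
For $r=0$ one has instead
\begin{equation}\label{inv0}
\kappa\cong\pi^*L\cong\pi^*(L\rho),\qquad L^2\in\{K_B,K_B\rho\},\qquad h^0(\kappa)=h^0(L)+h^0(L\rho).
\end{equation}

To an arbitrary theta characteristic we attach the class
\[
\eta=\Nm(\kappa)\otimes(K_B\rho)^{-1}\in J_B[2].
\]
From $\kappa\otimes\sigma^*\kappa\cong\pi^*\Nm(\kappa)$ one gets $\sigma^*\kappa\cong\kappa\otimes\pi^*\eta$. So $\kappa$ is non-invariant exactly when $\pi^*\eta$ is non-trivial. In that case let $f:B'\to B$ be the connected \'etale double cover defined by $\eta$, and $\iota$ its involution.

\begin{proposition}\label{spectral}
Let $\kappa$ be a non-invariant theta characteristic. There are a line bundle $N$ on $B'$, and a divisor $E$ consisting of one point of $f^{-1}(b)$ for each $b\in\Delta$, such that
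\begin{equation}\label{data-eq}
\pi_*\kappa\cong f_*N,\qquad \Nm_f(N)\cong K_B,\qquad N^2\cong K_{B'}\otimes f^*\rho\,(-E).
\end{equation}
In particular $h^0(\kappa)=h^0(N)$.
\end{proposition}

\begin{proof}
The curve $C'=C\times_BB'$ is connected, because $\pi^*\eta$ is non-trivial. It carries commuting involutions $\iota$ and $\sigma$, with quotient maps $\phi:C'\to C$ and $\pi':C'\to B'$. The bundle $M=\phi^*\kappa$ has a canonical lift $\tilde\iota$ of $\iota$. Since $\phi^*\pi^*\eta$ is trivial, $M$ is also $\sigma$-invariant, and we choose an involution $\tilde\sigma$ lifting $\sigma$.

The conjugate $\tilde\iota\tilde\sigma\tilde\iota^{-1}$ is again such an involution, so it equals $\pm\tilde\sigma$. With the plus sign, $\tilde\sigma$ would descend to an isomorphism $\sigma^*\kappa\cong\kappa$. Therefore $\tilde\sigma$ and $\tilde\iota$ anticommute.

The cover $\pi'$ is defined by $f^*\rho$ and is branched over $f^*\Delta$. By Proposition \ref{invariant},
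\[
\pi'_*M=N\oplus N',\qquad N'\cong N(E)\otimes f^*\rho^{-1},
\]
for some $E\subset f^*\Delta$. By anticommutation, $\tilde\sigma$ acts with opposite signs at the two fixed points over each $b\in\Delta$. Thus $E+\iota E=f^*\Delta$. For the same reason $\tilde\iota$ exchanges the two summands, and so $N'\cong\iota^*N$. The bundle $\pi_*\kappa$ is the $\tilde\iota$-invariant part of $f_*N\oplus f_*N'$, and is therefore isomorphic to $f_*N$.

Taking determinants gives $K_B\eta\cong\Nm_f(N)\otimes\eta$, so $\Nm_f(N)\cong K_B$. Finally $NN'\cong f^*\Nm_f(N)\cong K_{B'}$, which is the last relation in \eqref{data-eq}.
\end{proof}

The direct images $f_*N$ with $\Nm_f(N)\cong K_B$ are the rank two orthogonal bundles studied by Mumford \cite{M1,M2}, and we shall use the following results of his.
\begin{itemize}
\item The kernel of $\Nm_f$ has two components. The identity component is the Prym variety $P=(1-\iota^*)J_{B'}$, of dimension $\gamma-1$.
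\item The fibre $\Nm_f^{-1}(K_B)$ consists of two translates $P^+$ and $P^-$ of $P$, on which $h^0$ is respectively even and odd.
\item The locus $\Xi^+=\{N\in P^+: h^0(N)>0\}$ is the theta divisor of a principal polarisation.
\end{itemize}
Fix $q\in B'$. Tensoring with $\CO(q-\iota q)$ exchanges $P^+$ and $P^-$, and we put
\[
\Xi^-=\{N\in P^-:N(q-\iota q)\in\Xi^+\}.
\]
This is again a theta divisor, and every $N\in P^\pm$ with $h^0(N)\geq2$ lies on $\Xi^\pm$. For $\gamma=1$ all of this holds trivially, with $P^\pm$ single points and $\Xi^\pm$ empty.

\begin{remark}\label{coset}
The theta divisor of a principally polarised abelian variety $(A,\Theta)$ contains no coset of $A[2]$. Indeed, the functions $\theta[\epsilon](2z)$, for $\epsilon$ a half-integer characteristic, span the sections of $4\Theta$, and this linear system has no base points \cite{Tata}.
\end{remark}

\begin{proposition}\label{half}
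Let $\kappa$ be non-invariant. Then $\kappa\otimes\pi^*\alpha$ is even for exactly half of the classes $\alpha\in J_B[2]$, and is non-effective for at least one of them.
\end{proposition}

\begin{proof}
By the projection formula, $h^0(\kappa\otimes\pi^*\alpha)=h^0(N\otimes f^*\alpha)$. The group $f^*J_B[2]$ consists of $2\cdot4^{\gamma-1}$ points of order at most two in $\ker\Nm_f$, and each of the two components has at most $4^{\gamma-1}$ such points. Hence the bundles $N\otimes f^*\alpha$ form one coset of $P[2]$ in $P^+$ and one in $P^-$. By Remark \ref{coset}, the first coset is not contained in $\Xi^+$.
\end{proof}

\section{THE GENERAL CURVE}\label{general}

When one branch point moves, the fourth powers of the bundles $L$ and $N$ move along an Abel--Jacobi curve and an Abel--Prym curve. We control their roots through the following observation.

\begin{proposition}\label{finite}
Let $(A,\Theta)$ be a principally polarised abelian variety, $\Gamma$ a smooth connected projective curve, and $\delta:\Gamma\to A$ a morphism which is surjective on $H_1(-,\Z)$. Then only finitely many $y\in\Gamma$ satisfy $\delta(y)=4z$ for some $z\in\Theta$.
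\end{proposition}

\begin{proof}
The curve $\{(y,z):4z=\delta(y)\}$ is an \'etale cover of $\Gamma$ with group $A[4]$, and it is connected by the hypothesis on $H_1$. Its image in $A$ contains a coset of $A[2]$, so it does not lie in $\Theta$ by Remark \ref{coset}. Hence only finitely many of its points map to $\Theta$.
\end{proof}

The hypothesis holds for the map $b\mapsto\CO_B(b)$, translated into $J_B$. It also holds for $p\mapsto\CO_{B'}(p-\iota p)$, translated into $P$. Indeed, this map acts on $H_1$ as the homomorphism $1-\iota^*:J_{B'}\to P$ does, and the kernel of that homomorphism is the connected group $f^*J_B$.

\begin{theorem}\label{main}
On the general curve with an involution of type $(\gamma,r)$, every non-invariant theta characteristic has $h^0\leq 1$. Hence all vanishing thetanulls are invariant, and their number is $v_{\gamma,r}$ as in \eqref{count}. For $r\geq 1$, the curve $B$ and $2r-1$ of the branch points may be arbitrary, and only finitely many positions of the last one have to be excluded.
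\end{theorem}

\begin{proof}
Suppose first that $r\geq1$. Fix $B$ and all the branch points but one, which we call $b$. The square root $\rho$ is arbitrary.

Let $\kappa$ be non-invariant, with spectral data $(N,E)$, and let $p$ be the point of $E$ over $b$. Squaring the last relation in \eqref{data-eq} eliminates $\rho$:
\[
N^4\cong K_{B'}^2(\iota E-E)\cong M(\iota p-p).
\]
Here the pair $(\eta,M)$ belongs to a finite set which does not depend on $b$. For each such pair, apply Proposition \ref{finite} to $(P^+,\Xi^+)$ and to $(P^-,\Xi^-)$. It shows that $N\notin\Xi^\pm$ for all $b$ outside a finite set, and then $h^0(\kappa)=h^0(N)\leq1$.

Let now $\kappa$ be invariant, with data $(L,E)$. Then $L^4\cong K_B^2(\Delta-2E)\cong M(\pm b)$, where $M$ again belongs to a finite set. The line bundles of a given degree with $h^0\cdot h^1\neq0$ lie on a translate of the theta divisor of $J_B$, as one sees by adding or subtracting a fixed effective divisor to reach degree $\gamma-1$. By Proposition \ref{finite} we have $h^0(L)h^1(L)=0$ for all $b$ outside a finite set. For $\gamma=0$ this is automatic.

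By \eqref{inv1}, we then have $h^0(\kappa)=\frac12\bigl|r-|E|\bigr|$. So $\kappa$ is a vanishing thetanull exactly when $|E|=r+4j$ with $j\neq0$. Each $\kappa$ comes from two pairs $(L,E)$, and
\begin{equation}\label{binom}
\sum_{j\in\Z}\binom{2r}{r+4j}=2^{2r-2}+2^{r-1}.
\end{equation}
This gives \eqref{count} for $r\geq1$.

Suppose next that $r=0$, so that $\gamma\geq2$. We let $B$ vary over Teichm\"uller space. The covers $B'$, the torsion line bundles and the theta characteristics all extend to families over this connected manifold. Each of the finitely many line bundles below has a generic value of $h^0$, taken outside a proper analytic subset. This value is unchanged when the line bundle is transported by a mapping class.

Let $\kappa$ be non-invariant, so that $N^2\cong K_{B'}\otimes f^*\rho$. As in the proof of Proposition \ref{half}, the pullbacks of the theta characteristics of $B$ meet both $P^+$ and $P^-$. We may therefore write $N=f^*\kappa_B\otimes z$, with $\kappa_B^2\cong K_B$ and $z\in P$. Since $z^2\cong f^*\rho$ is non-trivial, $z$ has order exactly four.

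Choose a subsurface $\Sigma_0\subset B$ of genus $\gamma-1$, with one boundary component, over which $f$ is trivial. If $c',c''$ denote the two lifts of a cycle $c$ in $\Sigma_0$, then $c\mapsto c'-c''$ identifies $H_1(\Sigma_0,\Z)$ with $H_1(P,\Z)=(1-\iota_*)H_1(B',\Z)$. Thus $z$ corresponds to a class $x\in H_1(\Sigma_0,\Z/4)$ which is non-zero modulo two.

The square of the Dehn twist about a simple closed curve $c\subset\Sigma_0$ lifts to the product of the squares of the twists about $c'$ and $c''$. It acts trivially on homology modulo two. Hence it fixes $\rho$ and $\eta$, and also $\kappa_B$, which is determined by its quadratic form on $J_B[2]$. It sends $x$ to $x+2(x\cdot c)c$. Every non-zero class modulo two is represented by a simple closed curve, and the classes $c$ with $x\cdot c$ odd span $H_1(\Sigma_0,\Z/2)$. So these mapping classes permute the coset $N\otimes P[2]$ transitively. By Remark \ref{coset} some member of the coset lies off $\Xi^\pm$. Consequently all its members have $h^0\leq1$ on the general curve, and so does $\kappa$.

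It remains to examine the invariant theta characteristics \eqref{inv0}. If $L^2\cong K_B\rho$, the same argument with $B$ and $J_B$ in place of $\Sigma_0$ and $P$ shows that the whole coset $L\otimes J_B[2]$ is non-effective on the general curve. Then $h^0(\kappa)=0$.

If $L^2\cong K_B$, then $\Lambda^2H^0(L)$ lies in the kernel of the Petri map of $L$. On a general curve this map is injective \cite{Gie}, so $h^0(L)\leq1$. Hence $\pi^*L$ is a vanishing thetanull exactly when $L$ and $L\rho$ are both odd. Complete $\rho$ to a symplectic basis of $J_B[2]$. The quadratic form of such an $L$ vanishes on $\rho$, is arbitrary on the dual basis vector, and is odd on the remaining $2\gamma-2$ dimensions. There are $2\cdot2^{\gamma-2}(2^{\gamma-1}-1)$ such forms, and each $\kappa$ comes from two of them.
\end{proof}

\begin{remark}
The proof gives all the dimensions $h^0(\kappa)$ on the general curve. For $r\geq1$ and $j\geq2$, exactly $4^\gamma\binom{2r}{r+2j}$ theta characteristics have $h^0=j$. For $r=0$ none has $h^0\geq3$.
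\end{remark}

\section{A MEAN SQUARE INEQUALITY}\label{every}

We now look for bounds which hold without any generality assumption. For a theta characteristic $\kappa$ let $\Theta_\kappa=\{z\in J_C:h^0(\kappa\otimes z)>0\}$, and let $\theta_\kappa$ be a theta function on $H^0(K_C)^*$ with this divisor. By Riemann's singularity theorem \cite{ACGH}, the multiplicity of $\Theta_\kappa$ at $z$ is $h^0(\kappa\otimes z)$.

In directions coming from the curve, the order of vanishing is at least the square of the multiplicity. Results of this kind are due to Fay \cite{Fay}. We need the following version, in which the argument is halved.

\begin{proposition}\label{contact}
Let $q_1(t),q_2(t)$ be holomorphic arcs in a coordinate disc of $C$ whose difference vanishes to order $\mu\geq1$ at $t=0$, and put $z(t)=\int_{q_2(t)}^{q_1(t)}\in H^0(K_C)^*$. Then $\theta_\kappa(z(t)/2)$ vanishes to order at least $\mu\, h^0(\kappa)^2$ at $t=0$.
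\end{proposition}

\begin{proof}
Put $h=h^0(\kappa)$ and expand $\theta_\kappa(u\,z(t))=\sum_j a_j(u)t^j$. Since $z(t)=O(t^\mu)$, each $a_j$ is a polynomial in $u$ of degree at most $j/\mu$.

For an integer $\ell$ with $|\ell|<h$, the bundle $\kappa(\ell q_1(t)-\ell q_2(t))$ has at least $h-|\ell|$ sections. So for every $t$, the function $u\mapsto\theta_\kappa(u\,z(t))$ vanishes at $u=\ell$ to order at least $h-|\ell|$. The same is then true of each $a_j$, which therefore has at least $\sum_{|\ell|<h}(h-|\ell|)=h^2$ zeros with multiplicity. Hence $a_j=0$ for $j<\mu h^2$, and we take $u=1/2$.
\end{proof}

Let $\Gamma$ be a smooth connected projective curve with two distinct maps $p_1,p_2:\Gamma\to C$, of degrees $d_1,d_2$. Let $\sum\mu_y\,y$ be the pullback to $\Gamma$ of the diagonal of $C\times C$, and assume that its degree $F$ is positive. Consider
\[
\delta:\Gamma\to J_C,\qquad \delta(y)=\CO_C(p_1(y)-p_2(y)).
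\]
Under the difference map $C\times C\to J_C$, the bundle $\CO(\Theta_\kappa)$ pulls back to $\kappa\boxtimes\kappa$ twisted by the diagonal. Thus $\deg\delta^*\Theta_\kappa=\varepsilon F$, where
\begin{equation}\label{eps}
\varepsilon=1+\frac{(g-1)(d_1+d_2)}{F}.
\end{equation}
Lazarsfeld \cite{Laz} used such curves to bound the Seshadri constants of Jacobians. We denote by $H\subset J_C[2]=H_1(C,\Z/2)$ the image of $H_1(\Gamma,\Z/2)$ under $\delta_*=p_{1*}-p_{2*}$.

\begin{proposition}\label{mean}
For a set $S$ of theta characteristics, consider the inequality
\begin{equation}\label{ms}
\sum_{\kappa\in S}h^0(\kappa)^2\leq\frac{\varepsilon}{4}\,|S|.
\end{equation}
\begin{enumerate}
\item[(a)] Let $A\subset J_C$ be an abelian subvariety containing $\delta(\Gamma)$, and $S$ a coset of $A[2]$. If every coset of $H$ in $S$ has a non-effective member,eqref{ms} holds.
\item[(b)] There is always a coset $S$ of $H$ for which \eqref{ms} holds.
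\end{enumerate}
\end{proposition}

\begin{proof}
Fix a theta characteristic $\kappa_0$, and consider the \'etale cover of $\Gamma$ given by
\[
T=\{(y,z)\in\Gamma\times A:2z=\delta(y)\},
\]
with second projection $\zeta$. Its monodromy group is $H\subset A[2]$, so each connected component $T_0$ has degree $|H|$ over $\Gamma$. Pulling back by multiplication by two multiplies the class of $\Theta_{\kappa_0}$ by four. Hence $\zeta^*\Theta_{\kappa_0}$ has degree $|H|\varepsilon F/4$ on $T_0$.

If $\mu_y>0$, the fibre of $T$ over $y$ is $A[2]$. Let $S_y$ be the set of all $\kappa_0\otimes\alpha$ with $(y,\alpha)\in T_0$; it is a coset of $H$. Suppose that some $S_y$ has a non-effective member. Then $\zeta(T_0)\not\subset\Theta_{\kappa_0}$, and $\zeta^*\Theta_{\kappa_0}$ is an effective divisor on $T_0$. By Proposition \ref{contact} its multiplicity at $(y,\alpha)$ is at least $\mu_y\,h^0(\kappa_0\otimes\alpha)^2$. Therefore
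\begin{equation}\label{component}
\sum_y\mu_y\sum_{\kappa\in S_y}h^0(\kappa)^2\leq\frac{|H|\,\varepsilon F}{4}.
\end{equation}

For (a), take $\kappa_0\in S$, add the inequalities \eqref{component} over all components of $T$, and divide by $F=\sum\mu_y$. For (b), take $A=J_C$ and $\kappa_0$ non-effective, as Remark \ref{coset} allows. Apply \eqref{component} to the component through a point $(y_0,0)$ with $\mu_{y_0}>0$. One of the cosets $S_y$ then satisfies \eqref{ms}.
\end{proof}

For the graph of an involution, the spectral data of Section \ref{data} supply the non-effective members required in (a).

\begin{theorem}\label{uniform}
Let $(C,\sigma)$ be any curve with an involution of type $(\gamma,r)$, with $\gamma,r\geq1$. The mean of $h^0(\kappa)^2$ over the non-invariant theta characteristics is at most $\frac12+\frac{\gamma-1}{2r}$. Consequently
\begin{equation}\label{bounds}
v_{\gamma,r}\;\leq\; v(C)\;\leq\;2^{2g-1}\left(4^{-\gamma}+(1-4^{-\gamma})\,\frac{\gamma-1}{4r}\right)+2^{g-1},
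\end{equation}
and $C$ has at least $2^{2g-1}(1-4^{-\gamma})\left(1-\frac{\gamma-1}{4r}\right)$ non-effective theta characteristics.
\end{theorem}

\begin{proof}
Take $\Gamma=C$, $p_1=\mathrm{id}$ and $p_2=\sigma$. Then $F=2r$ and
\[
\varepsilon=1+\frac{g-1}{r}=2+\frac{2(\gamma-1)}{r}.
\]
The curve $\delta(C)$ passes through the origin, so it lies in the identity component $A$ of the kernel of $\Nm:J_C\to J_B$. The class $\eta$ is constant on each coset of $A[2]$, and so the non-invariant theta characteristics form a union of such cosets.

Modulo two we have $\delta_*=1+\sigma_*=\pi^*\circ\Nm$. The map $\Nm:J_C[2]\to J_B[2]$ is surjective, being the transpose of the injective map $\pi^*$. Thus $H=\pi^*J_B[2]$. The first assertion now follows from Propositions \ref{half} and \ref{mean}(a).

There are $4^g(1-4^{-\gamma})$ non-invariant theta characteristics, and half of them are odd by Proposition \ref{half}. Each odd one contributes at least $1$ to the sum of squares, and each vanishing thetanull at least $4$. So there are at most $4^g(1-4^{-\gamma})(\gamma-1)/(8r)$ non-invariant vanishing thetanulls.

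By \eqref{inv1} and \eqref{binom}, the number of invariant even theta characteristics is
\[
2^{2\gamma-1}\left(2^{2r-2}+2^{r-1}\right)=2^{2g-1}4^{-\gamma}+2^{g-1}.
\]
Those with $|E|\neq r$ are effective, and there are $v_{\gamma,r}$ of them. This proves \eqref{bounds}. The last assertion follows by subtracting the upper bound from $2^{2g-1}+2^{g-1}$.
\end{proof}

\begin{remark}
For $\gamma=1$ the mean square inequality is an equality, and shows that every vanishing thetanull of a bielliptic curve is invariant. For fixed $\gamma$ and $g\to\infty$, the two bounds in \eqref{bounds} are asymptotically equal. The proportion of even theta characteristics which vanish therefore tends to $4^{-\gamma}$, uniformly over all double covers of all curves of genus $\gamma$.
\end{remark}

\begin{corollary}\label{extremal}
Fix $c>0$, let $g$ be sufficiently large in terms of $c$, and let $C$ be a non-hyperelliptic curve of genus $g$ having an involution with at least $cg$ fixed points.
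\begin{enumerate}
\item[(a)] If $c>2/9$, then $C$ has fewer vanishing thetanulls than a hyperelliptic curve of genus $g$.
\item[(b)] If $c>2/3$ and $C$ is not bielliptic, then it has fewer than every bielliptic curve of genus $g$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\gamma\geq1$, and $(\gamma-1)/r=(g-1-r)/(2r)\leq\lambda$ for $\lambda=1/c-1/2$.

In (a) we have $\lambda<4$. By Theorem \ref{uniform}, the number of non-effective theta characteristics is at least a fixed positive multiple of $4^g$. For a hyperelliptic curve it is $\binom{2g+1}{g}=o(4^g)$.

In (b) we have $\lambda<1$ and $\gamma\geq2$. A bielliptic curve has at least $v_{1,g-1}=2^{2g-1}\left(\frac14-o(1)\right)$ vanishing thetanulls. By \eqref{bounds}, it suffices to show that $4^{-\gamma}+(\gamma-1)/(4r)$ stays below $1/4$ by a fixed amount. If $4^{-\gamma}\leq(1-\lambda)/8$, this quantity is at most $1/4-(1-\lambda)/8$. Otherwise $\gamma$ is bounded, and it is at most $1/16+o(1)$.
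\end{proof}

\section{COVERS OF THE PROJECTIVE LINE}\label{line}

Proposition \ref{mean} also applies to curves without automorphisms. Let $\varphi:C\to\PP^1$ have degree $k\geq3$, and let $\Gamma_1,\dots,\Gamma_s$ be the normalisations of the components of $C\times_{\PP^1}C$ other than the diagonal. For each of the two projections, their degrees add up to $k-1$. A point of ramification index $e$ gives $e-1$ branches transverse to the diagonal, so the numbers $F$ add up to $2g+2k-2$. By \eqref{eps}, some component $\Gamma$ has $F>0$ and
\[
\varepsilon\leq\varepsilon_k:=\frac{kg}{g+k-1},
\]
which is the ratio found in \cite{Laz}. We call $\varphi$ \emph{simple} if all its local monodromies are transpositions.

\begin{theorem}\label{gonal}
Let $\varphi:C\to\PP^1$ have degree $k\geq3$.
\begin{enumerate}
\item[(a)] If $k=3$, or if $\varphi$ is simple, then $v(C)\leq4^{g-2}(\varepsilon_k-2)+2^{g-3}$.
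\item[(b)] If $k=5$ or $k=7$, then $C$ has at least $4^{g-2}(10-k)/(k-1)!-2^g$ non-effective theta characteristics.
\end{enumerate}
\end{theorem}

\begin{proof}
We first bound the index of $H$ in $J_C[2]$.

Suppose that $\varphi$ is simple. Its monodromy group is $S_k$, so $s=1$. By the L\"uroth--Clebsch normal form \cite{Ful}, there is a disc in $\PP^1$ over which $C$ is the disjoint union of $k-2$ discs and a double cover $C_0$ with $2g+2$ branch points. The surface $C_0$ has genus $g$, so its cycles generate $H_1(C,\Z)$. The fibre product of $C_0$ with one of the discs is a copy of $C_0$ in $\Gamma$, on which $p_1$ is the inclusion and $p_2$ is null-homotopic. Hence $H=J_C[2]$.

Suppose instead that $k$ is an odd prime. The index of $H$ is the number of $\alpha\in J_C[2]$ with $p_1^*\alpha\cong p_2^*\alpha$. Let $Z$ be the Galois closure of $\varphi$, with its $k$ maps $u_1,\dots,u_k$ to $C$. For such an $\alpha$, the condition $u_a^*\alpha\cong u_b^*\alpha$ defines a Galois-invariant equivalence relation on $\{1,\dots,k\}$ which relates two distinct indices. As $k$ is prime, all the $u_a^*\alpha$ are isomorphic. Their tensor product is pulled back from $\Pic^0(\PP^1)$, and so is trivial. Since $k$ is odd, $u_1^*\alpha$ is trivial.

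Thus $\alpha$ comes from a character of $\mathrm{Gal}(Z/C)$, and the index of $H$ is at most $(k-1)!$. For $k=3$, either $Z=C$, or some local monodromy is a transposition and $Z\to C$ is a ramified double cover. In both cases $u_1^*$ is injective, and $H=J_C[2]$.

Now let $S$ be the coset of $H$ given by Proposition \ref{mean}(b). Suppose that it has $s_+$ even members, $s_-$ odd members and $n_0$ non-effective members. Then $s_-+4(s_+-n_0)\leq|H|\varepsilon_k/4$, that is,
\begin{equation}\label{nzero}
n_0\geq\frac{10-\varepsilon_k}{16}\,|H|+\frac38\,(s_+-s_-).
\end{equation}
If $H=J_C[2]$, then $s_+-s_-=2^g$ and $v(C)=s_+-n_0$, which gives (a).

In general, the parity of $h^0$ is a non-degenerate quadratic function on the set of theta characteristics \cite{M1}. Hence
\[
\sum_{\alpha\in J_C[2]}(-1)^{h^0(\kappa\otimes\alpha)}\chi(\alpha)=\pm2^g
\]
for each character $\chi$ of $J_C[2]$. Taking $\kappa\in S$ and averaging over the characters trivial on $H$ gives $|s_+-s_-|\leq2^g$. Since $\varepsilon_k<k$ and $|H|\geq4^g/(k-1)!$, part (b) follows from \eqref{nzero}.
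\end{proof}

For large $g$, a curve with a map to $\PP^1$ of degree $3$, $5$ or $7$, or with a simple map of degree between $3$ and $9$, therefore has fewer vanishing thetanulls than a hyperelliptic curve. A trigonal curve has $v(C)\leq4^{g-2}+2^{g-3}$, which for large $g$ is also less than the number on any bielliptic curve.

\begin{remark}
By \eqref{nzero}, the method produces a positive proportion of non-effective theta characteristics only from correspondences with $\varepsilon<10$. This accounts for the constant $2/9$ in Corollary \ref{extremal} and for the degree $9$ above. It does not decide whether hyperelliptic curves maximise $v(C)$ among all curves of genus $g$.
\end{remark}

\end{document}
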